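\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,array}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem*{IntroCorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Problem}{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathsf{S}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\ts}{\hat{\mathsf{S}}}
\newcommand{\tA}{\hat{\mathsf{A}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ful}{\mathscr{F}}
\newcommand{\Sem}{\mathscr{S}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
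\newcommand{\V}{\mathsf{V}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\AGL}{\mathsf{AGL}}
\newcommand{\ASL}{\mathsf{ASL}}
\newcommand{\AGaL}{\mathsf{A\Gamma L}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\PGaL}{\mathsf{P\Gamma L}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\da}{{\downarrow}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\sgn}{\mathtt{sgn}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Irreducible restrictions of basic spin representations]{Irreducible restrictions of basic spin representations of symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20C20, 20C30, 20B35, 20E28}

\begin{abstract}
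Let $G$ be a Schur double cover of a symmetric or alternating group of degree $n\geq 5$, and let $\F$ be an algebraically closed field of characteristic different from $2$. We determine all subgroups of $G$ which have imprimitive image in the symmetric group and act irreducibly on a basic spin $\F G$-module. Apart from a few small groups, they are built from iterated wreath products. This is the case left open by Kleshchev, Morotti and Tiep, so the classification of the irreducible restrictions of faithful $\F G$-modules is now complete.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\F$ be an algebraically closed field of characteristic $p\geq 0$. In the approach of Aschbacher and Scott \cite{Asch,Scott} to maximal subgroups of finite classical groups, one needs to know when an irreducible module over an almost quasi-simple group stays irreducible over a subgroup. For the symmetric group $\s_n$ and the alternating group $\A_n$ this question is treated in \cite{Saxl,BK,KS,KMTsmall}. The present paper is about their double covers.

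Let $\pi:\ts_n\to\s_n$ be the double cover in which transpositions lift to involutions, and put $\tA_n:=\pi^{-1}(\A_n)$. The choice of cover does not matter, since the faithful irreducible representations of the two covers differ by scalars. Throughout, $G$ is $\ts_n$ or $\tA_n$ with $n\geq5$. There are no faithful irreducible $\F G$-modules if $p=2$, so we assume that $p\neq 2$. If $p=0$, every positive integer is regarded as prime to $p$.

\begin{Problem}\label{Prob}
Determine all subgroups $H\leq G$ and faithful irreducible $\F G$-modules $L$ for which $L\da_H$ is irreducible.
\end{Problem}

For $p=0$, Kleidman and Wales \cite{KW} settled the cases where $H$ is maximal or quasi-simple. Kleshchev and Tiep \cite{KT} settled the case where $\pi(H)$ is primitive, for all $p$. Every other subgroup of $\s_n$, transitive or not, is called \emph{imprimitive}. The main theorem of Kleshchev, Morotti and Tiep \cite{KMT} solves Problem~\ref{Prob} for imprimitive $\pi(H)$, under the hypothesis that $L$ is not \emph{basic}. For basic modules, the imprimitive subgroups that have been dealt with are the maximal ones \cite[Theorem E]{KT} and the almost quasi-simple ones \cite[Theorem C]{KT}. We remove the hypothesis on $L$ by classifying the irreducible restrictions of basic modules to arbitrary imprimitive subgroups.

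The basic modules are the faithful irreducible modules of least dimension; they are constructed in \S\ref{SSHeart}. For $m\geq1$ put
$$
d_m:=\begin{cases} m-2&\text{if $p\mid m$,}\\ m-1&\text{otherwise.}\end{cases}
$$
If $d_n$ is even, $\ts_n$ has one basic module, of dimension $2^{d_n/2}$, and $\tA_n$ has two, of half that dimension. If $d_n$ is odd, $\ts_n$ has two basic modules, of dimension $2^{(d_n-1)/2}$, and both restrict to the unique basic module of $\tA_n$.

We will use the result on primitive subgroups in the following form. It is the part of \cite[Theorem B]{KT} that concerns basic modules, with the corrections recorded in \cite[Section 1]{KMT}. The case $p=0$ is equivalent to the case $p>n$.

\begin{MainTheorem}[\cite{KT}]\label{TA}
Let $L$ be a basic $\F G$-module and $H\leq G$. Suppose that $X=\pi(H)$ is \textbf{primitive} and does not contain $\A_n$.
\begin{enumerate}[\rm(i)]
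\item If $G=\tA_n$, then $L\da_H$ is irreducible exactly in the following cases:
\begin{itemize}
\item $n=5$, $p\neq5$ and $X=\Z_5\rtimes\Z_2$;
\item $(n,X)=(6,\PSL_2(5))$, $(7,\SL_3(2))$ or $(8,\AGL_3(2))$;
\item $n=9$, $p\neq3$ and $X=\M_9=3^2\rtimes\mathsf{Q}_8$ or $\ASL_2(3)$;
\item $n=9$, $p\neq3$ and $X=\PSL_2(8)$ or $\PGaL_2(8)$, for exactly one of the two basic modules;
\item $n=10$, $p=5$ and $X=\A_6$;
\item $n\in\{10,11,12\}$, $p\neq3$ and $X=\M_n$.
\end{itemize}
\item If $G=\ts_n$ and $X\not\leq\A_n$, then $L\da_H$ is irreducible exactly in the following cases:
\begin{itemize}
\item $n=5$, $p\neq5$ and $X=\AGL_1(5)$;
\item $n=6$ and $X=\PGL_2(5)$;
\item $n=10$, and either $p\neq3$ and $X=\PGaL_2(9)$, or $p\neq3,5$ and $X=\s_6$.
\end{itemize}
\end{enumerate}
\end{MainTheorem}

To state our result we need some notation. Let $\cF$ consist of the primitive groups
$$
\s_m\ \ (m\geq2),\qquad \AGL_1(5)\ \ (p\neq5),\qquad \PGL_2(5),\qquad \PGaL_2(9)\ \ (p\neq3),
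$$
of degrees $m$, $5$, $6$ and $10$. A \emph{tower} is an iterated wreath product $K_1\wr\dots\wr K_r$ of members of $\cF$, in its imprimitive action, such that the degrees of $K_1,\dots,K_{r-1}$ are prime to $p$. Thus $K_r$ permutes the largest blocks. We allow $r=0$, which gives the trivial group of degree $1$. A \emph{$p'$-tower} is a tower of degree prime to $p$. The letters $T,T_1,T_2,T_3$ always denote $p'$-towers.

A \emph{sign character} of a group is a homomorphism to $\{\pm1\}$. We attach a \emph{parity} $|\theta|\in\Z/2\Z$ to the sign characters $\theta$ of the following groups, and call $\theta$ \emph{odd} if $|\theta|=1$.
\begin{itemize}
\item For $K\in\cF$ of degree $m$, parity is the homomorphism determined by $|\sgn|\equiv d_m\pmod 2$, and by the rule that the character of $\PGaL_2(9)$ with kernel $\s_6$ is odd.
\item A sign character $\theta$ of a tower is given by sign characters $\theta_1,\dots,\theta_r$ of $K_1,\dots,K_r$. We put $|\theta|=|\theta_1|+\dots+|\theta_r|$ for a $p'$-tower, and $|\theta|=|\theta_r|$ otherwise.
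\item For a direct product of $p'$-towers, we add the parities of the restrictions to the factors.
\end{itemize}

Let $\phi:\s_4\to\s_3$ be a surjection; its kernel is the Klein group $\V_4$. Define
\begin{align*}
\X_8&:=\{(g,h)\in\s_4\times\s_4\mid\phi(g)=\phi(h)\}\rtimes\s_2<\s_4\wr\s_2,\\
\Y&:=\{(g,\phi(g))\mid g\in\s_4\}<\s_4\times\s_3,
\end{align*}
and let $\Y(T_1,T_2)$ be the preimage of $\Y$ in $(T_1\wr\s_4)\times(T_2\wr\s_3)$. Let $\cE$ be the set of transitive groups in Table~I.
$$
\begin{array}{|c|c|c|}
\hline
\text{degree}&\text{groups}&p\\
\hline\hline
7&\SL_3(2)&p=7\\ \hline
8&\AGL_3(2),\ \X_8&\text{any}\\ \hline
9&\AGaL_1(9),\ \AGL_2(3)&p\neq3\\ \hline
11&\M_{11}&p=11\\ \hline
12&\M_{12}&p\neq3\\ \hline
\end{array}
$$
\centerline{\textsc{Table I}: The set $\cE$}

\medskip
Direct products of permutation groups act on disjoint unions, and subgroups of $\s_n$ are taken up to conjugacy. Let $\Ful_n$ consist of the following groups of degree $n$:
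\begin{enumerate}[\rm(F1)]
\item towers;
\item $T_1\times T_2$, if $p\mid n$.
\end{enumerate}
Let $\Sem_n$ consist of the following groups of degree $n$:
\begin{enumerate}[\rm(S1)]
\item kernels of odd sign characters of groups in $\Ful_n$;
\item $T\wr K$ with $K\in\cE$;
\item $T_1\times(T_2\wr K)$ with $K\in\cE$ of degree prime to $p$, if $p\mid n$;
\item $\Y(T_1,T_2)$, if $p\mid n$ and $p\neq3$;
\item $T_1\times T_2$ if $p\nmid n$, and $T_1\times T_2\times T_3$ if $p\mid n$.
\end{enumerate}
There is some overlap between these families. Our main result is the following.

\begin{MainTheorem}\label{TB}
Let $G=\ts_n$ or $\tA_n$ with $n\geq5$, let $L$ be a \textbf{basic} $\F G$-module, and let $H\leq G$ be such that $X=\pi(H)$ is \textbf{imprimitive}. Then $L\da_H$ is irreducible if and only if one of the following holds:
\begin{enumerate}[\rm(i)]
\item $d_n$ is odd and $X\in\Ful_n\cup\Sem_n$;
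\item $d_n$ is even, $G=\ts_n$ and $X\in\Ful_n$;
\item $d_n$ is even, $G=\tA_n$, and one of the following holds:
\begin{enumerate}[\rm(a)]
\item $X=W\cap\A_n$ for some $W\in\Ful_n\cup\Sem_n$;
\item $p\mid n$ and $X=X_1\times X_2$, where each $X_i$ has even degree $n_i$ prime to $p$ and is one of $T_i\cap\A_{n_i}$, $\AGL_3(2)$, $\X_8$, or $\M_{12}$ with $p\neq3$;
\item $(n,X,p)$ is as in Table~II.
\end{enumerate}
\end{enumerate}
\end{MainTheorem}
$$
\begin{array}{|c|c|c|c|c|}
\hline
n&X&\text{orbit lengths}&p&L\\
\hline\hline
7&\Y&4,\,3&p\neq3,7&\text{either basic module}\\ \hline
9&\AGL_3(2),\ \X_8&8,\,1&p\neq3&\text{either basic module}\\ \hline
13&\M_{12}&12,\,1&p\neq3,13&\text{either basic module}\\ \hline
10&\PSL_2(8),\ \PGaL_2(8)&9,\,1&p=5&\text{exactly one of the two}\\ \hline
\end{array}
$$
\centerline{\textsc{Table II}: Non-serial irreducible restrictions from $\tA_n$}

\medskip
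Together with \cite[Theorem B]{KT} and the main theorem of \cite{KMT}, Theorem~\ref{TB} solves Problem~\ref{Prob} for all $n\geq5$ and all $p\neq2$. It appears to be new also for $p=0$.

As an example, let $n=2^k\geq 8$. A Sylow $2$-subgroup of $\s_n$ is a tower, and exactly $2^{k-1}$ of its $2^k-1$ maximal subgroups are also irreducible on the basic modules. In odd degree, Theorems~\ref{TA} and~\ref{TB} give a very short answer.

\begin{IntroCorollary}
Let $n\geq5$ be odd and prime to $p$. A subgroup $H\leq\ts_n$ is irreducible on the basic module if and only if $\pi(H)$ is an iterated wreath product of symmetric groups and copies of $\AGL_1(5)$.
\end{IntroCorollary}

We work in the Clifford algebra of the heart of the permutation module. Detecting reducibility by invariants in $\End_\F(L)$ is the standard method in this subject; see \cite{BK,KT,KMT}. For basic modules these invariants lie in an exterior algebra, cf.\ \cite{Stem}. Restrictions of spin modules along orthogonal decompositions also occur for algebraic groups in \cite[Section 7]{BMT}. The main new step is Proposition~\ref{PKey}, which forces an irreducible imprimitive group to contain almost all of the base group of a wreath product. It rests on the observation that every linear character of $2$-power order of a permutation group occurs in the exterior algebra (Lemma~\ref{LOccur}). Theorem~\ref{TA} is the only classification result that we quote, and no further computer calculations are needed.

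\section{Generalities}

\subsection{Groups and characters}
All groups denoted by $X,Y,W,\dots$ are finite. A \emph{linear character} is a homomorphism $\theta$ to $\F^\times$, and a \emph{$\theta$-semi-invariant} in an $\F X$-module is a vector $x$ with $gx=\theta(g)x$ for all $g\in X$. By Goursat's lemma, a subgroup of $X_1\times X_2$ that projects onto both factors is a fibre product
$$
X_1\times_QX_2=\{(g_1,g_2)\mid\phi_1(g_1)=\phi_2(g_2)\}
$$
for some surjections $\phi_i:X_i\to Q$.

\subsection{Clifford algebras}
We refer to \cite[Chapters IV, V]{Lam} and \cite[Chapter 12]{KBook} for the facts recalled here. A \emph{quadratic space} is a finite-dimensional $\F$-space $D$ with a non-degenerate symmetric bilinear form. Let $d=\dim D$, and let $C=C(D)=C_\ev\oplus C_\od$ be the Clifford superalgebra, in which $v^2=(v,v)$ for $v\in D$. The words \emph{homogeneous} and \emph{graded} refer to this $\Z/2\Z$-grading, and $|x|$ is the parity of $x$.

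The orthogonal group $O(D)$ acts on $C$ by automorphisms. As a module, $C=\bigoplus_{k=0}^dC^k$, where $C^k\cong\Lambda^kD$ is spanned by the products of $k$ pairwise orthogonal vectors. An element lying in some $C^k$ is called \emph{pure}. We have $C^d=\F\om$, where $\om=\om_D$ satisfies $\om^2=1$ and $g\om=\det(g)\om$.

Let $\beta(x,y)$ be the component of $xy$ in $C^0=\F$. This is a non-degenerate symmetric $O(D)$-invariant form, for which the $C^k$ are pairwise orthogonal. If $D=E\perp U$, then $C=C(E)\otimes C(U)$ as superalgebras, and $\beta(ux,u'x')=\pm\beta(u,u')\beta(x,x')$ for homogeneous $u,u'\in C(E)$ and $x,x'\in C(U)$.

If $d>0$ is even, then $C=\End_\F(S)$, where $S=S^+\oplus S^-$ is the sum of the two eigenspaces of $\om$. Here $C_\ev=\End_\F(S^+)\times\End_\F(S^-)$, and odd elements interchange $S^+$ and $S^-$. If $d$ is odd, then $\om$ is central, $C=C_\ev\oplus C_\ev\om$ and $C_\ev=\End_\F(S)$. In this case $S$ extends to two irreducible $C$-modules $S_\pm$.

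Each $g\in O(D)$ has a \emph{lift}: a homogeneous unit $\hat g\in C$, unique up to a scalar, such that
$$
\hat gx=(-1)^{|\hat g||x|}g(x)\,\hat g\qquad(x\in C\text{ homogeneous}).
$$
It is even exactly when $\det g=1$. A non-isotropic vector is a lift of the corresponding reflection.

\subsection{Admissible groups}
Let $X$ act on $D$ by isometries, and let $X_0$ be the kernel of the determinant. Write $\cA(X)=\cA(X,D)$ for the subalgebra of $C$ spanned by the lifts of the elements of $X$. Its even part is $\cA(X_0)$, and its supercentralizer is the algebra of invariants $C^X$.

If $y\in C$ is odd and $y^2=1$, then its supercentralizer $\mathcal B$ satisfies $C=\mathcal B\oplus\mathcal By$, so $\dim\mathcal B=2^{d-1}$.

\begin{Definition}
We say that $X$ is
\begin{itemize}
\item \emph{full} on $D$ if $\cA(X)=C$;
\item \emph{semifull} on $D$ if $\cA(X)$ is the supercentralizer of an odd element $y$ with $y^2=1$;
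\item \emph{chiral} on $D$ if $d>0$ is even, $X=X_0$, and $\cA(X)$ is irreducible on at least one of $S^\pm$.
\end{itemize}
In any of these cases $X$ is \emph{admissible}. A chiral group which is reducible on one of $S^\pm$ is \emph{unbalanced}. All other admissible groups are \emph{balanced}.
\end{Definition}

Note that for $d>0$ a group $X$ is full if and only if $X\neq X_0$ and $\cA(X_0)=C_\ev$. If $d$ is odd, then $C_\ev$ is the supercentralizer of $\om$, so a group $X=X_0$ is semifull if and only if $\cA(X)=C_\ev$.

\begin{Lemma}\label{LSimple}
Let $d>0$. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $X$ is full or semifull;
\item the only $X$-stable graded right ideals of $C$ are $0$ and $C$;
\item either $d$ is odd and $\cA(X)$ is irreducible on $S_+$ (equivalently, on $S_-$), or $d$ is even, $X\neq X_0$ and $X_0$ is chiral.
\end{enumerate}
Suppose that they hold. Then $C^X=\F$ if $X$ is full, and $C^X=\F\oplus\F y$ if $X$ is semifull. Every non-zero homogeneous semi-invariant in $C$ is a unit. If $d$ is even, then $X_0$ is balanced.
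\end{Lemma}

\begin{proof}
A graded right ideal is $X$-stable exactly when it is closed under left multiplication by $\cA(X)$. So (b) says that $C$ is an irreducible supermodule over $\cA(X)\otimes C^{\rm op}$. As $C\otimes C^{\rm op}\cong\End_\F(C)$, this supermodule is faithful, and its endomorphisms are the left multiplications by elements of $C^X$. By \cite[\S12.2]{KBook}, a superalgebra of operators on a superspace $V$ is irreducible if and only if it is either $\End_\F(V)$ or the supercentralizer of an odd involution. In the second case it has half the dimension of $\End_\F(V)$, and its own supercentralizer is spanned by $1$ and that involution. Comparing dimensions, we get (a)$\Leftrightarrow$(b) and the description of $C^X$.

If $d$ is odd, $J\mapsto JS_\pm$ is a bijection from graded right ideals to subspaces of $S_\pm$. If $d$ is even, $J\mapsto JS$ is a bijection from graded right ideals to graded subspaces of $S^+\oplus S^-$. In both cases $X$-stable ideals correspond to $\cA(X)$-submodules. This gives (b)$\Leftrightarrow$(c). For $d$ even, an odd lift carries the $\cA(X_0)$-submodules of $S^+$ to those of $S^-$, so $X_0$ is balanced. Finally, a homogeneous semi-invariant generates an $X$-stable graded right ideal.
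\end{proof}

In particular, the three kinds of admissible groups are mutually exclusive, and a group with an admissible subgroup is admissible.

\begin{Lemma}\label{LInv}
Let $X$ be admissible on $D$.
\begin{enumerate}[\rm(i)]
\item If $X$ is balanced, then $\dim C^X\leq4$, the form $\beta$ is non-degenerate on $C^X$, and all even invariants lie in $\F+\F\om$. A chiral group with a non-zero odd invariant is balanced and has $\dim C^X=4$.
\item If $X$ is unbalanced, then all invariants are even, $4\mid d$, and every $X$-stable non-degenerate subspace of $D$ has even dimension. Moreover, $y\om=\pm y$ for every invariant $y$ with $\beta(y,1)=\beta(y,\om)=0$.
\item A pure even invariant which is a unit is a multiple of $1$ or of $\om$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $X$ is full or semifull, (i) follows from Lemma~\ref{LSimple}. Let $X$ be chiral, so that $C^X=\End_{\cA(X)}(S)$. A non-zero odd invariant gives a non-zero homomorphism between $S^+$ and $S^-$ in one of the two directions. One of these modules is irreducible and their dimensions agree, so they are then isomorphic. If $X$ is balanced, $C^X$ is $\F+\F\om$ or $M_2(\F)$, and $\beta$ is a non-zero multiple of the trace form of $S$. This proves (i).

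Now let $S^\varepsilon$ be irreducible and $S^{-\varepsilon}$ reducible. We have just seen that there is no odd invariant. If $E\subseteq D$ were $X$-stable and non-degenerate of odd dimension, then the odd unit $\om_E$ would commute with each lift up to sign, and so would carry the submodules of $S^{-\varepsilon}$ to those of $S^\varepsilon$. If $d\equiv2\pmod4$, the antiautomorphism of $C$ fixing $D$ pointwise would preserve $\cA(X)$ and negate $\om$, so $\cA(X)$ would project onto both factors of $C_\ev$ or onto neither. Finally, an invariant $y$ acts on $S^\varepsilon$ as a scalar $c$, that is, $(y-c)(1+\varepsilon\om)=0$. Taking components in $C^0$ gives $c=\beta(y,1)+\varepsilon\beta(y,\om)$. This proves (ii), and (iii) follows from (i) and (ii).
\end{proof}

\begin{Lemma}\label{LSummand}
Let $X$ be admissible on $D$.
\begin{enumerate}[\rm(i)]
\item If $J$ is an $X$-stable graded right ideal of $C$ and $vJ=J$ for some non-isotropic $v\in D$, then $J=0$ or $C$.
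\item If $D=E\perp U$ with $X$-stable summands and $U\neq0$, then $X$ is full or semifull on $E$. It is full on $E$ if it is full on $D$.
\item There is no $X$-stable totally isotropic subspace $I\subseteq D$ with $0<\dim I<d/2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By Lemma~\ref{LSimple} we may assume that $X$ is chiral. The graded submodule $JS$ is stable under $v$, so it meets $S^+$ and $S^-$ in submodules of the same dimension. Hence $JS=0$ or $S$.

(ii) For an $X$-stable graded right ideal $J_E$ of $C(E)$, apply (i) to $J_E\otimes C(U)$ and a vector $v\in U$. The last statement holds because $C(E)^X\subseteq C^X$.

(iii) Let $v_1,\dots,v_k$ be a basis of $I$. Apply (i) to $v_1\cdots v_kC$ and a non-isotropic $v\in I^\perp$.
\end{proof}

\begin{Lemma}\label{LTensor}
Let $X$ act on $D=E\perp U$, preserving the summands. Suppose that a subgroup $B\leq X$ is trivial on $E$ and full on $U$. Then $X$ is full (resp.\ semifull) on $D$ if and only if it is full (resp.\ semifull) on $E$.
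\end{Lemma}

\begin{proof}
A lift of $g\in X$ is the product of lifts of its restrictions to $E$ and $U$. As $\cA(B)=C(U)$, we get $\cA(X,D)=\cA(X,E)\otimes C(U)$. This gives the `if' part. The converse follows from Lemma~\ref{LSummand}(ii) and dimensions.
\end{proof}

\begin{Lemma}\label{LFixed}
Let $D=D'\perp\F v$, where $X$ fixes $v$. Then $X$ is not full on $D$, and it is semifull on $D$ if and only if it is full on $D'$. It is chiral on $D$ if and only if $d$ is even, $X=X_0$ and $X$ is semifull on $D'$; in this case it is balanced.
\end{Lemma}

\begin{proof}
We have $\cA(X,D)=\cA(X,D')\subseteq C(D')$, and $C(D')$ is the supercentralizer of $v$. If $d$ is even, both $S^+$ and $S^-$ restrict to the irreducible $C(D')_\ev$-module.
\end{proof}

\section{Basic modules and permutation groups}

\subsection{The heart of the permutation module}\label{SSHeart}
For a set $\Om$ of size $m\geq1$, let $M(\Om)$ be the permutation module, with orthonormal basis $\{e_i\mid i\in\Om\}$. Let $M_0(\Om)$ be the subspace of vectors with coordinate sum zero, and let $D(\Om)$ be its quotient by its radical. This is a quadratic space of dimension $d_m$, which is positive for $m\geq2$. The transposition $(i,j)$ acts on it as the reflection in $e_i-e_j$, so the determinant is $\sgn$. When no space is mentioned, a subgroup of $\Sym(\Om)$ is called full, semifull, etc.\ if it is so on $D(\Om)$. The vectors $e_i-e_j$ generate the Clifford algebra, so $\Sym(\Om)$ is full.

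Let $\Om=\{1,\dots,n\}$. Sending the standard generators of $\ts_n$ to the vectors $(e_i-e_{i+1})/\sqrt2$, and the central involution to $-1$, defines a homomorphism from $\ts_n$ to the units of $C=C(D(\Om))$. The basic modules of $\ts_n$ and $\tA_n$ are the irreducible modules of $C$ and $C_\ev$, respectively. For $p=0$ this is Schur's construction \cite[Section 3]{Stem}. For $p>0$ the basic modules are the composition factors of the reductions modulo $p$ of the complex ones \cite{Wales}, and the statement follows because the radical of $M_0(\Om)$ generates a nilpotent ideal in the Clifford algebra of $M_0(\Om)$. So Burnside's theorem and Lemma~\ref{LSimple} give:

\begin{Lemma}\label{LTranslate}
Let $L$ be a basic $\F G$-module, $H\leq G$ and $X=\pi(H)$.
\begin{enumerate}[\rm(i)]
\item If $d_n$ is odd, $L\da_H$ is irreducible if and only if $X$ is full or semifull.
\item If $d_n$ is even and $G=\ts_n$, then $L\da_H$ is irreducible if and only if $X$ is full.
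\item If $d_n$ is even and $G=\tA_n$, then $H$ is irreducible on at least one basic module if and only if $X$ is chiral, and on both if and only if $X$ is chiral and balanced.
\end{enumerate}
\end{Lemma}

We will use two orthogonal decompositions. Let $\Gamma=\{\Delta_1,\dots,\Delta_b\}$ be a partition of $\Om$ into sets of the same size $a$, with $p\nmid a$. Splitting off the span of the block sums and rescaling, we get
\begin{equation}\label{EBlocks}
D(\Om)=D(\Gamma)\perp D(\Delta_1)\perp\dots\perp D(\Delta_b),
\end{equation}
compatibly with the action of $\s_a\wr\s_b$. Similarly, if $\Om=\Om_1\sqcup\dots\sqcup\Om_r$ with all $|\Om_i|$ prime to $p$, then
\begin{equation}\label{EOrbits}
D(\Om)=D(\Om_1)\perp\dots\perp D(\Om_r)\perp I,
\end{equation}
where $\prod_i\Sym(\Om_i)$ is trivial on $I$. Here $\dim I=r-2$ if $p$ divides $|\Om|$, and $\dim I=r-1$ otherwise.

\subsection{Semi-invariants}
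A \emph{standard space} for $X\leq\Sym(\Om)$ is a space $D(\Om_1)\perp\dots\perp D(\Om_r)$, where the $\Om_i$ are $X$-stable and partition $\Om$. The determinant on a standard space is $\sgn$.

\begin{Lemma}\label{LOccur}
Let $D$ be a standard space for $X\leq\Sym(\Om)$, and let $\theta$ be a linear character of $X$ of $2$-power order. Then $C(D)$ contains a non-zero pure $\theta$-semi-invariant.
\end{Lemma}

\begin{proof}
Put $M=M(\Om)$. The group $X$ permutes, up to sign, the basis of $\Lambda(M)$ formed by the vectors $e_Z=\bigwedge_{i\in Z}e_i$ with $Z\subseteq\Om$. So $\Lambda(M)$ has a non-zero $\theta$-semi-invariant if and only if the stabilizer of some $Z$ acts on $e_Z$ through $\theta$. After identifying the roots of unity of $2$-power order in $\F$ and $\mathbb C$, this condition can be tested over $\mathbb C$. There the trace of $g$ on $\Lambda(M)$ is $\det(1+g)$. It equals $2^{c(g)}$, where $c(g)$ is the number of cycles, if $g$ has odd order, and it is $0$ otherwise. As $\theta$ is trivial on elements of odd order, its multiplicity is
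$$
\frac1{|X|}\sum_{g\text{ of odd order}}2^{c(g)}>0.
$$

Now $D=M'/M''$, where $X$ is trivial on $M''$ and on $M/M'$. So $\Lambda(M)$ has a filtration whose factors are of the form $\Lambda^kD$, and one of these factors contains a non-zero $\theta$-semi-invariant.
\end{proof}

Suppose that $W$ is full on a standard space. By Lemmas~\ref{LOccur} and~\ref{LSimple}, each linear character $\theta$ of $2$-power order has a pure semi-invariant unit $x_\theta$. Since $C^W=\F$, every $\theta$-semi-invariant is a multiple of $x_\theta$. So $x_\theta x_{\theta'}\in\F^\times x_{\theta\theta'}$, and $|\theta|:=|x_\theta|$ defines a homomorphism to $\Z/2\Z$. We may take $x_\sgn=\om$. This notion of parity will be matched with that of the Introduction in Section~\ref{STowers}.

\begin{Lemma}\label{LIndex}
Let $D\neq0$ be a standard space for $W\leq\Sym(\Om)$.
\begin{enumerate}[\rm(i)]
\item If $W$ is full on $D$, the kernel of an odd sign character of $W$ is semifull on $D$.
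\item Let $W$ be full or semifull on $D$, and let $X\unlhd W$ be admissible, with $W/X$ an abelian $2$-group. Then either $X=W_1$, or $d$ is even and $X=W_1\cap\Alt(\Om)$. Here either $W_1=W$, or $W$ is full and $W_1$ is the kernel of an odd sign character.
\item If $W$ is chiral on $D$ and has a non-zero odd invariant, then no subgroup of index $2$ in $W$ is admissible.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $\theta$ be odd with kernel $X$, and take $w\in W\smallsetminus X$. Then $C=\cA(X)+\hat w\cA(X)$, so $\dim\cA(X)\geq2^{d-1}$. But $\cA(X)$ supercentralizes the odd element $x_\theta$, whose square is a non-zero scalar.

(ii) Let $\Theta$ be the group of linear characters of $W/X$. Let $\Theta_0$ consist of those $\theta\in\Theta$ which have a non-zero even semi-invariant. A non-zero pure component of such a semi-invariant is an $X$-invariant unit, by Lemma~\ref{LSimple}. So by Lemma~\ref{LInv}(iii), either $\Theta_0=\{1\}$, or $d$ is even and $\Theta_0=\{1,\sgn\}$.

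If $W$ is semifull, multiplication by its odd invariant shows that $\Theta=\Theta_0$. Whenever $\Theta=\Theta_0$ we take $W_1=W$. Otherwise $W$ is full and $\Theta_0$ has index $2$ in $\Theta$. Take an odd $\theta\in\Theta$. If $\theta^2\neq1$, then $d$ is even and the odd unit $x_\theta$ commutes with $\om\in\F x_\theta^2$, which is false. So $\Theta=\Theta_0\times\langle\theta\rangle$ with $\theta^2=1$, and we take $W_1=\ker\theta$.

(iii) By Lemma~\ref{LInv}(i), $\dim C^W=4$. A subgroup of index $2$ has a further invariant by Lemma~\ref{LOccur}, and it has odd invariants. So it is not admissible, by Lemma~\ref{LInv}.
\end{proof}

\section{Towers}\label{STowers}

\begin{Lemma}\label{LPrimFull}
The full primitive groups of degree at least $2$ are the members of $\cF$. The parities of their sign characters are as in the Introduction.
\end{Lemma}

\begin{proof}
Symmetric groups are full, and a full group $K$ of degree $m\geq2$ contains odd permutations. So we may assume that $m\geq5$ and $K\not\geq\A_m$, and we need only consider the groups in Theorem~\ref{TA}(ii). If $d_m$ is even, all of them are full. If $d_m$ is odd, $K$ is full exactly when $\cA(K\cap\A_m)=C_\ev$. By Theorem~\ref{TA}(i), this holds for $\PGL_2(5)$ and $\PGaL_2(9)$, whose even parts are $\PSL_2(5)$ and $\M_{10}$. It fails for $\s_6$, whose even part is $\A_6$.

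We have $|\sgn|=|\om|\equiv d_m\pmod 2$. Finally, let $p\neq3$. The subgroup $\s_6<\PGaL_2(9)$ is not full, but it satisfies Lemma~\ref{LSimple}(c): use Theorem~\ref{TA}(ii) if $p\neq5$, and Theorem~\ref{TA}(i) for $\A_6$ if $p=5$. So it is semifull, and it is the kernel of an odd character by Lemma~\ref{LIndex}(ii).
\end{proof}

\begin{Lemma}\label{LTowerFull}
Towers are full, and a direct product of $p'$-towers is full on the sum of the spaces $D(\Om_i)$ over its orbits. In both cases the parities of the sign characters are as in the Introduction. If $K$ is semifull, then so is $T\wr K$.
\end{Lemma}

\begin{proof}
The statements on direct products follow from those on towers, by taking tensor products. We use induction on the number of factors. Let $K$ have degree $b$. The base group of $T\wr K$ is trivial on the first summand of \eqref{EBlocks} and full on its complement. By Lemma~\ref{LTensor}, $T\wr K$ is full or semifull according as $K$ is.

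Let $K\in\cF$, and let a sign character $\theta$ of $T\wr K$ restrict to $\theta_T$ on a factor of the base group and to $\theta_K$ on $K$. Let $x_i\in C(D(\Delta_i))$ be the copies of $x_{\theta_T}$, and put $e=|\theta_T|\in\{0,1\}$. The group $K$ acts on $x_1\cdots x_b$ through $\sgn^e$. So we can take $x_\theta=x_{\theta_K}\om_{D(\Gamma)}^{\,e}x_1\cdots x_b$, and
$$
|\theta|=|\theta_K|+(d_b+b)|\theta_T|.
$$
It remains to note that $d_b+b$ is odd exactly when $p\nmid b$.
\end{proof}

\begin{Lemma}\label{LGroup}
Let $T,T_1,\dots,T_b$ be $p'$-towers.
\begin{enumerate}[\rm(i)]
\item Every simple quotient of $T$ has order $2$. In particular, $T/[T,T]$ is a $2$-group.
\item If $R_1\leq R$ are normal in $T$ and $[R,T]\leq R_1$, then $R/R_1$ is a $2$-group.
\item Let $N\leq B=T_1\times\dots\times T_b$ have normal projection to each factor. If no non-trivial sign character of $B$ is trivial on $N$, then $N=B$.
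\item If $b\geq3$ and $N\leq B$ projects onto every product of $b-1$ factors, then $N\geq[B,B]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider the two properties `every simple quotient has order $2$' and `every central chief factor has order $2$'. Both hold for the groups in $\cF$, and each is closed under extensions. This gives (i) and (ii).

(iii) By (i), $N$ projects onto each factor. By induction it projects onto $T_1\times\dots\times T_{b-1}$, so it is a fibre product of this group with $T_b$ over some $Q$. If $Q\neq1$, then by (i) it has a non-trivial sign character, which yields one of $B$ that is trivial on $N$.

(iv) Let $i\neq j$ and $s,t\in T_i$. There is $g\in N$ with $i$th coordinate $s$ which is trivial outside the coordinates $i,j$. There is $h\in N$ with $i$th coordinate $t$ and trivial $j$th coordinate. Then $[g,h]=[s,t]\in T_i$.
\end{proof}

\section{Reduction lemmas}\label{SRed}

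Throughout this section $X\leq\Sym(\Om)$ satisfies one of the following:
\begin{itemize}
\item $X$ is transitive on $\Om=\Om_1$ and admissible on $D=D(\Om_1)$;
\item $X$ has two orbits $\Om_1,\Om_2$, both of length prime to $p$, and is admissible on $D=D(\Om_1)\perp D(\Om_2)$.
\end{itemize}
In the first case we put $\Om_2=\varnothing$ and $D(\Om_2)=0$. Let $\Gamma=\{\Delta_1,\dots,\Delta_b\}$ be a system of $b\geq2$ blocks of size $a\geq2$ in $\Om_1$. Let $K$ be the group induced by $X$ on $\Gamma$. \emph{If $X$ is unbalanced, we assume that $K$ is primitive.}

Let $P$ be the group induced on $\Delta_1$ by its stabilizer. We identify the blocks with each other so that $X$ acts on $\Om_1$ as a subgroup of $P\wr K$. Let $B=P^b$ be the base group, acting trivially on $\Om_2$, and let $N\leq B$ be the kernel of the action of $X$ on $\Gamma\sqcup\Om_2$.

\subsection{The group induced on a block}

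\begin{Lemma}\label{LBlock}
We have $p\nmid a$, and $P$ is full.
\end{Lemma}

\begin{proof}
If $p\mid a$, then $\Om=\Om_1$ and $a\geq3$. The block sums span a totally isotropic subspace of $D$ of dimension $b-1<(ab-2)/2$, contrary to Lemma~\ref{LSummand}(iii). So $p\nmid a$, and \eqref{EBlocks} gives
\begin{equation}\label{EEU}
D=E\perp U,\qquad E=D(\Gamma)\perp D(\Om_2),\qquad U=D(\Delta_1)\perp\dots\perp D(\Delta_b).
\end{equation}

Let $J_1$ be a $P$-stable graded right ideal of $C(D(\Delta_1))$, with translates $J_1,\dots,J_b$ under $X$. Apply Lemma~\ref{LSummand}(i) to $C(E)\otimes J_1\otimes\dots\otimes J_b$ and a vector in $E\neq0$. We find that $J_1$ is zero or the whole algebra. So $P$ is full or semifull.

Suppose that $P$ is semifull, with odd invariant $y_1\in C(D(\Delta_1))$, and let $y_1,\dots,y_b$ be its translates. Then $y=\sum_iy_i$ is a non-zero odd invariant, so $X$ is balanced. If $p\mid b$, then $\beta(y,y')=b\beta(y_1,y')=0$ for every $y'\in C^X$, contrary to Lemma~\ref{LInv}(i). If $p\nmid b$, put $v_i=e_i-b^{-1}\sum_je_j\in D(\Gamma)$. Then $\sum_iv_iy_i$ is a non-zero even invariant orthogonal to $1$ and $\om$, which again contradicts Lemma~\ref{LInv}(i).
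\end{proof}

\subsection{The kernel of the action on the blocks}
A linear character $\chi$ of $B$ is a tuple $(\chi_1,\dots,\chi_b)$ of linear characters of $P$. The group $X$ acts on these by permuting the coordinates. We call $\chi$ \emph{constant} if $\chi_1=\dots=\chi_b$.

\begin{Proposition}\label{PKey}
Suppose that $P$ is a tower. Then every linear character of $B$ which is trivial on $N$ is constant.
\end{Proposition}

\begin{proof}
Let $\chi$ be non-constant and trivial on $N$. It has $2$-power order by Lemma~\ref{LGroup}(i). Its stabilizer $Y\leq X$ contains $N$ and is intransitive on $\Gamma$.

We use the decomposition \eqref{EEU}. The group $B$ is full on $U$, so we have the semi-invariants $x=x_\chi$ and $x'=x_{\chi^{-1}}$ in $C(U)$, with $xx'\in\F^\times$. The spaces of $\chi$- and $\chi^{-1}$-semi-invariants of $B$ in $C$ are $C(E)x$ and $C(E)x'$.

The group $Y$ acts on $\F x$ through a linear character $\psi$ which is trivial on $N$. If $\chi^{2^k}=1$ then $x^{2^k}$ is a non-zero scalar, so $\psi$ has $2$-power order. Now $E$ is a standard space for $Y/N\leq\Sym(\Gamma\sqcup\Om_2)$. Applying Lemma~\ref{LOccur} to $\psi^{-1}$, we obtain a non-zero homogeneous $Y$-invariant $w\in C(E)x$.

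For a non-zero homogeneous $Y$-invariant $z$ in $C(E)x$ or $C(E)x'$, put
$$
\Tr(z)=\sum_{gY\in X/Y}gz\in C^X.
$$
The summands are semi-invariants for distinct non-constant characters of $B$. So $\Tr(z)$ is non-zero and has the same parity as $z$. It is orthogonal to $1$ and $\om$, since these are semi-invariants for the constant characters $1$ and $\sigma:=(\sgn,\dots,\sgn)$.

\medskip\noindent
\emph{Case 1: $X$ is balanced.} By Lemma~\ref{LInv}(i) and the previous paragraph,
\begin{equation}\label{ENoEven}
\text{$C(E)x$ and $C(E)x'$ contain no non-zero even $Y$-invariant.}
\end{equation}
Also, there is $y\in C^X$ with $\beta(\Tr(w),y)\neq0$. Let $w'$ be the component of $y$ in the first summand of the $Y$-stable decomposition $C=C(E)x'\oplus(C(E)\otimes x^\perp)$, where $x^\perp$ is taken in $C(U)$. Then $w'$ is $Y$-invariant, and
$$
0\neq\beta(\Tr(w),y)=[X:Y]\,\beta(w,y)=[X:Y]\,\beta(w,w').
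$$
Hence $p\nmid[X:Y]$ and $w'w\neq0$. By \eqref{ENoEven}, both $w$ and $w'$ are odd.

We claim that $Y$ fixes a non-zero vector $v\in D(\Gamma)$. Let $\Gamma'\subsetneq\Gamma$ be a $Y$-orbit, and $e=\sum_{i\in\Gamma'}e_i$. If $p\nmid b$, take for $v$ the orthogonal projection of $e$ to $D(\Gamma)$. Suppose that $p\mid b$. For $i\in\Gamma'$ the stabilizers satisfy $b\,[X_i:Y_i]=[X:Y]\,|\Gamma'|$, so $p$ divides $|\Gamma'|$. Thus $e\in M_0(\Gamma)$, and its image $v$ in $D(\Gamma)$ is non-zero.

Now $vw\in C(E)x$ and $w'v\in C(E)x'$ are even $Y$-invariants, so they vanish by \eqref{ENoEven}. Choose $v'\in D$ with $vv'+v'v=1$. Then $w'w=w'(vv'+v'v)w=0$, a contradiction.

\medskip\noindent
\emph{Case 2: $X$ is unbalanced.} By Lemma~\ref{LInv}(ii), $\Tr(w)\om=\pm\Tr(w)$. Comparing the characters of $B$ that occur on the two sides, we see that $\chi\sigma$ is $X$-conjugate to $\chi$. Fix an odd permutation $t\in P$. We have shown that for every non-constant $\chi$ which is trivial on $N$,
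\begin{equation}\label{ENeg}
\text{the multiset $\{\chi_1(t),\dots,\chi_b(t)\}$ is invariant under negation.}
\end{equation}
In particular $b$ is even. By Lemma~\ref{LInv}(ii), $\dim D(\Gamma)$ is even, so $p\mid b$. Hence $\Om=\Om_1$, and $4$ divides $d=ab-2$. So $b\equiv2\pmod4$ and $b\geq6$. The primitive group $K$ is then not regular, so it is generated by its point stabilizers.

Replacing $\chi$ by a power, we may assume that $\chi$ is non-constant and $\chi^2$ is constant. Choose $g\in X$ which fixes a block but does not fix $\chi$. Then $\eta=(g\chi)\chi^{-1}$ is a non-trivial sign character of $B$, trivial on $N$. It has a trivial coordinate, so it is non-constant. Clearly $\prod_i\eta_i=1$. But \eqref{ENeg} gives $\prod_i\eta_i(t)=(-1)^{b/2}=-1$, a contradiction.
\end{proof}

Put $B_0:=\{(g_1,\dots,g_b)\in B\mid g_1\cdots g_b\in[P,P]\}$. If $P$ is a tower, then $B/B_0$ is a central $2$-subgroup of $(P\wr K)/B_0$.

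\begin{Corollary}\label{CKernel}
Suppose that $P$ is a tower. Then $N$ projects onto every product of $b-1$ factors of $B$. If $b\geq3$, then $N\geq B_0$.
\end{Corollary}

\begin{proof}
As $N\unlhd X$, its projection to each factor is normal. A non-trivial character of $b-1$ factors inflates to a non-constant character of $B$. So the first statement follows from Proposition~\ref{PKey} and Lemma~\ref{LGroup}(iii). If $b\geq3$, then $N\geq[B,B]$ by Lemma~\ref{LGroup}(iv). Thus $N$ is an intersection of kernels of linear characters. These are constant, and so are trivial on $B_0$.
\end{proof}

\section{Restrictions to transitive subgroups}

\subsection{Two blocks}

\begin{Lemma}\label{LExotic}
The group $\X_8$ is semifull. If $p\neq3$, then $\Y(T_1,T_2)$ is semifull on the sum of the spaces $D(\Om_i)$ over its two orbits.
\end{Lemma}

\begin{proof}
By \eqref{EBlocks} and Lemma~\ref{LTensor}, it suffices to consider $Z=\X_8$ and $Z=\Y$. Let $Z^*$ be $(\s_4\wr\s_2)\cap\A_8$ or $(\s_4\times\s_3)\cap\A_7$, respectively. This is the even part of a full group on a space of odd dimension, so it is semifull.

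Let $\V_4<\A_4$ act on the first four points. Then $\V_4\leq Z$ and $Z^*=Z\A_4$. The groups $\V_4$ and $\A_4$ are the even parts of the full groups $\s_2\wr\s_2$ and $\s_4$, so $\cA(\V_4)=\cA(\A_4)$. Therefore $\cA(Z^*)=\cA(Z)\cA(\V_4)=\cA(Z)$.
\end{proof}

\begin{Lemma}\label{LTwo}
Let $X$ be an admissible transitive group with two blocks of size $a\geq2$, and suppose that the group $P$ induced on a block is primitive. Then $X$ is full or semifull, $p\nmid a$ and $P\in\cF$. Moreover, either $X$ has index at most $2$ in the tower $P\wr\s_2$, or $X=\X_8$. If $X$ is full, then $X=P\wr\s_2$.
\end{Lemma}

\begin{proof}
We use the notation of Section~\ref{SRed}. By Lemmas~\ref{LBlock} and~\ref{LPrimFull}, $p\nmid a$ and $P\in\cF$. So $d=2a-1$ is odd, $X$ is full or semifull, and $\dim C^X\leq2$. As $C(E)$ is the regular module of $X/N\cong\s_2$, we have
$$
\dim C(U)^N=\dim C^X\leq2.
$$

By Corollary~\ref{CKernel}, $N=P\times_QP$ for some surjections $\phi_1,\phi_2:P\to Q$. Each linear character $\lambda$ of $Q$ gives an $N$-invariant $x_{\lambda\phi_1}\otimes x_{\lambda^{-1}\phi_2}$, and these are linearly independent. So $[Q:[Q,Q]]\leq2$. Going through the quotients of the groups in $\cF$, we find three possibilities.

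\medskip\noindent
\emph{Case 1: $|Q|\leq2$.} Then $X$ has index at most $2$ in $P\wr\s_2$.

\medskip\noindent
\emph{Case 2: $Q\cong P$, and $P$ is $\s_a$ with $a\geq3$ or $\PGL_2(5)$.} Then $N$ is the graph of an automorphism $\alpha$ of $P$. Put $D_i=D(\Delta_i)$. If $\alpha$ is inner, then $D_1\cong D_2\cong D_2^*$ as $\F N$-modules, and $\Lambda^kD_1\otimes\Lambda^kD_2$ has a non-zero invariant for $k=0,1,2$. Otherwise $P=\s_6$, $a=6$ and $p\neq3$. The modules $\Lambda^2D_1$ and $\Lambda^3D_1$ are the two irreducible $\F\s_6$-modules of dimension $10$, and $\alpha$ interchanges them. So $\Lambda^kD_1\otimes\Lambda^lD_2$ has a non-zero invariant for $(k,l)=(0,0),(2,3),(5,5)$. Either way $\dim C(U)^N\geq3$, a contradiction.

\medskip\noindent
\emph{Case 3: $P=\s_4$ and $Q=\s_3$.} After conjugating, we may assume that $\phi_1=\phi_2$. Then the image of $X$ in $\s_3\wr\s_2$ contains the diagonal subgroup with index $2$. The normalizer of the diagonal subgroup is its direct product with $\s_2$. So $X=\X_8$.

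\medskip
The last statement follows from Lemmas~\ref{LIndex}(ii) and~\ref{LExotic}.
\end{proof}

\subsection{The general case}

\begin{Proposition}\label{PTrans}
\begin{enumerate}[\rm(i)]
\item The full transitive groups are exactly the towers.
\item Let $X$ be admissible, transitive and imprimitive. Then $X\unlhd W=T\wr K$, where $W/X$ is an abelian $2$-group, and $K$ is full or semifull and is either primitive or as in Lemma~\ref{LTwo}.
\item If $X$ in {\rm(ii)} is chiral, then it has a system of $b\geq3$ non-trivial blocks for which $B_0\leq X$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Towers are full by Lemma~\ref{LTowerFull}, and a full primitive group is a tower by Lemma~\ref{LPrimFull}. For the rest we use induction on the degree. Let $X$ be as in (ii), and choose a system $\Gamma$ of non-trivial blocks on which $X$ acts primitively.

Suppose that $b=2$. By Lemma~\ref{LBlock}, $d$ is odd, so $X$ is full or semifull. If $P$ is primitive, then (ii) holds with $T=1$ and $K=X$. If not, we replace $\Gamma$ by the system of translates of a maximal proper block of $P$. The new system has $b\geq4$. The group $K$ induced on it has two blocks, and induces a primitive group on each.

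So we may assume that $b\geq3$, and that the hypotheses of Section~\ref{SRed} hold. By Lemma~\ref{LSummand}(ii), $K$ is full or semifull; it is primitive or as in Lemma~\ref{LTwo}. By Lemma~\ref{LBlock} and induction, $P$ is a $p'$-tower $T$. By Corollary~\ref{CKernel}, $B_0\leq X$. Put $W=T\wr K$. Then $W=XB$, and $B/B_0$ is a central $2$-subgroup of $W/B_0$. This proves (ii) and (iii).

By Lemma~\ref{LTensor}, $W$ is full or semifull according as $K$ is. If $X$ is full, then $X=W$ by Lemma~\ref{LIndex}, and $K$ is full. So $K$ is a tower by Lemmas~\ref{LPrimFull} and~\ref{LTwo}, and hence so is $X$.
\end{proof}

\begin{Lemma}\label{LPrimSemi}
All groups in $\cE$ are semifull. A semifull primitive group either belongs to $\cE$ or has index $2$ in a member of $\cF$.
\end{Lemma}

\begin{proof}
The group $\X_8$ is covered by Lemma~\ref{LExotic}. Let $K$ be primitive of degree $m$. We may assume that $K\not\geq\A_m$, so $m\geq5$.

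Suppose that $d_m$ is odd. By Theorem~\ref{TA} and Lemmas~\ref{LTranslate} and~\ref{LPrimFull}, the semifull groups $K$ are $\PSL_2(5)$ for $p\neq3$, the groups $\M_{10}$ and $\s_6$ for $p\neq3,5$, and the primitive groups of degree $7$, $8$, $11$ and $12$ in Table~I.

Suppose that $d_m$ is even, and put $K_0=K\cap\A_m$. By Lemma~\ref{LSimple}, $K$ is semifull if and only if $K\neq K_0$, the group $K_0$ is chiral, and $K\notin\cF$. Assume that this is so. Then $K_0$ is transitive, and we claim that it is primitive. If not, take the blocks $\Delta_1,\dots,\Delta_b$ given by Proposition~\ref{PTrans}(iii). As $b\geq3$, the group $B_0$ induces $P\times P$ on the union of any two of them. So the stabilizer in $K_0$ of a point of $\Delta_i$ is transitive on every other $\Delta_j$. Hence a block of $K_0$ that meets both $\Delta_i$ and $\Delta_j$ contains both. The $\Delta_i$ are therefore the only blocks of their size, and $K$ permutes them, a contradiction.

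Thus $K_0$ occurs in Theorem~\ref{TA}(i), with $d_m$ even. The normalizers of $\SL_3(2)$, $\PSL_2(8)$, $\PGaL_2(8)$ and $\M_{11}$ lie in $\A_m$, so these groups do not arise. If $K_0$ is $\Z_5\rtimes\Z_2$, $\PSL_2(5)$ or $\M_{10}$, then $K\in\cF$. If $K_0=\A_6$, then $K$ is $\s_6$ or $\PGL_2(9)$. If $K_0$ is $\M_9$ or $\ASL_2(3)$, then $K$ is $\AGaL_1(9)$ or $\AGL_2(3)$. Conversely, for $p\neq3$ the last two groups satisfy the criterion above.
\end{proof}

\begin{Theorem}\label{TTrans}
Let $X\leq\s_m$ be transitive, with $m\geq2$.
\begin{enumerate}[\rm(i)]
\item $X$ is semifull if and only if it is the kernel of an odd sign character of a tower, or $X=T\wr K$ with $K\in\cE$.
\item If $X$ is imprimitive and chiral, then $X=W_1\cap\A_m$ for a full or semifull transitive group $W_1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (ii) follows from Proposition~\ref{PTrans}(ii) and Lemmas~\ref{LTowerFull} and~\ref{LIndex}(ii). The groups in (i) are semifull by Lemmas~\ref{LIndex}(i), \ref{LTowerFull} and~\ref{LPrimSemi}.

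Conversely, let $X$ be semifull. By Proposition~\ref{PTrans} and Lemma~\ref{LIndex}(ii), either $X$ has index $2$ in a tower, or $X=T\wr K$ with $K$ semifull and either primitive or as in Lemma~\ref{LTwo}. In the second case, by Lemmas~\ref{LTwo} and~\ref{LPrimSemi}, either $K\in\cE$, or $K$ has index $2$ in a tower, and then so does $X$. A semifull subgroup of index $2$ in a tower is the kernel of an odd character by Lemma~\ref{LIndex}(ii).
\end{proof}

\section{Restrictions to intransitive subgroups}

In this section $X\leq\s_n$ has orbits $\Om_1,\dots,\Om_r$ of lengths $n_1,\dots,n_r$, all prime to $p$. We write $X_i$ for the group induced on $\Om_i$, and put
$$
D_i=D(\Om_i),\qquad D^\flat=D_1\perp\dots\perp D_r.
$$

\begin{Lemma}\label{LProduct}
The group $X$ is full on $D^\flat$ if and only if it is a direct product of $p'$-towers acting on the $\Om_i$.
\end{Lemma}

\begin{proof}
One direction is in Lemma~\ref{LTowerFull}. If $X$ is full, each $X_i$ is a tower by Lemma~\ref{LSummand}(ii) and Proposition~\ref{PTrans}(i). If a non-trivial sign character $\theta$ of $\prod_iX_i$ were trivial on $X$, then $x_\theta$ would be a non-scalar invariant. So $X=\prod_iX_i$ by Lemma~\ref{LGroup}(iii).
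\end{proof}

\subsection{Two orbits}

\begin{Lemma}\label{LBoth}
Let $r=2$, and let $X_i\leq\A_{n_i}$ be semifull for $i=1,2$. Then $X_1\times X_2$ is chiral and balanced on $D^\flat$, and has a non-zero odd invariant.
\end{Lemma}

\begin{proof}
The element $\om_{D_i}$ is invariant under $X_i$, so it is odd, and $\cA(X_i,D_i)=C(D_i)_\ev$. So $\cA(X_1\times X_2)=C(D_1)_\ev\otimes C(D_2)_\ev$ is a full matrix algebra of degree $\dim S^\pm$.
\end{proof}

\begin{Proposition}\label{PTwoOrbits}
Let $r=2$ and $n_1,n_2\geq2$, and let $X$ be admissible on $D^\flat$. If $X$ is chiral, assume that $p\mid n$. Then one of the following holds.
\begin{enumerate}[\rm(i)]
\item $X=W_1$, or $\dim D^\flat$ is even and $X=W_1\cap\A_n$. Here $W_1$ is one of
\begin{itemize}
\item $T_1\times T_2$, or the kernel of an odd sign character of this group,
\item $T_1\times(T_2\wr K)$, where $K\in\cE$ has degree prime to $p$,
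\item $\Y(T_1,T_2)$, where $p\neq3$.
\end{itemize}
\item $X$ is chiral and $X=X_1\times X_2$, where each $X_i\leq\A_{n_i}$ is semifull.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma~\ref{LSummand}(ii), each $X_i$ is full or semifull. Write $X=X_1\times_QX_2$, so that $Q=X_i/N_i$ with $N_i=X\cap\Sym(\Om_i)$.

\medskip\noindent
\emph{Case 1: $Q$ is a $2$-group and both $X_i$ are semifull.} Let $y_i\in C(D_i)$ be the odd invariant of $X_i$. It is unique up to a scalar, hence pure. By Lemma~\ref{LInv}(iii), $y_1y_2$ is a multiple of $\om$. So $y_i\in\F\om_{D_i}$ and $X_i\leq\A_{n_i}$. If $Q\neq1$, then $X$ lies in a subgroup of index $2$ in $X_1\times X_2$. That subgroup is admissible, contrary to Lemmas~\ref{LBoth} and~\ref{LIndex}(iii). So (ii) holds.

\medskip\noindent
\emph{Case 2: $Q$ is a $2$-group and $X_1$, say, is full.} By Lemma~\ref{LTensor}, $W=X_1\times X_2$ is full or semifull. If $Q$ is abelian, then $X\unlhd W$ and $W/X\cong Q$. So (i) follows from Lemma~\ref{LIndex}(ii), Proposition~\ref{PTrans}(i) and Theorem~\ref{TTrans}(i).

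Suppose that $Q$ is not abelian, and let $Z\geq X$ be the fibre product over $Q/[Q,Q]$. It is admissible and normal in $W$, with abelian quotient of order at least $4$. By Lemma~\ref{LIndex}(ii), $Z$ is the even part of a semifull group, so it is chiral and has an odd invariant. Choose $Q_1\unlhd Q$ of index $2$ in $[Q,Q]$. The fibre product over $Q/Q_1$ contains $X$ and has index $2$ in $Z$. This contradicts Lemma~\ref{LIndex}(iii).

\medskip\noindent
\emph{Case 3: $Q$ is not a $2$-group.} For $i=1,2$ choose a system $\Gamma_i$ of at least two blocks in $\Om_i$ on which $X$ induces a primitive group $K_i$. If $X_i$ is primitive, the blocks are points. By Lemma~\ref{LBlock} and Proposition~\ref{PTrans}(i), the group induced on a block is a $p'$-tower $T_i$. Write $B_0^{(i)}\leq B^{(i)}\leq T_i\wr K_i$ for the groups $B_0\leq B$ of Section~\ref{SRed}; they are trivial if $T_i=1$.

\medskip\noindent
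\emph{Claim 1. We have $|\Gamma_i|\geq3$ and $B_0^{(i)}\leq N_i$.}

\smallskip
By Corollary~\ref{CKernel}, the second statement follows from the first. Suppose that $|\Gamma_1|=2$. Then $T_1\neq1$, as $Q$ is not a $2$-group. By Corollary~\ref{CKernel}, the subgroup $N=N_1\cap B^{(1)}$ projects onto both factors of $B^{(1)}=T_1\times T_1$. Put $X_1^+=X_1\cap B^{(1)}$ and $R=X_1\cap(T_1\times1)$. Then $X_1^+=NR$, the groups $R$ and $R\cap N$ are normal in $T_1\times1$, and
$$
[R,T_1\times1]=[R,N]\leq R\cap N.
$$
By Lemma~\ref{LGroup}(ii), $X_1^+/N\cong R/(R\cap N)$ is a $2$-group. As $[X_1:X_1^+]=2$, it follows that $Q$ is a $2$-group, a contradiction. This proves Claim~1.

\medskip
By Claim~1, the kernels of the maps $X_i\to K_i$ have images in $Q$ which generate a central $2$-subgroup. Let $\bar Q$ be the quotient of $Q$ by this subgroup; it is not a $2$-group. The group induced by $X$ on $\Gamma_1\sqcup\Gamma_2$ is $\bar X=K_1\times_{\bar Q}K_2$. By Lemma~\ref{LSummand}(ii), each $K_i$ is full or semifull.

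\medskip\noindent
\emph{Claim 2. The group $\bar X$ is full or semifull on $\bar D=D(\Gamma_1)\perp D(\Gamma_2)$.}

\smallskip
By Lemma~\ref{LSummand}(ii), the only alternative is that $T_1=T_2=1$ and $X=\bar X$ is chiral. Then $n_1\equiv n_2\pmod2$ and $p\mid n_1+n_2$. As $p$ is odd and $p\nmid n_i$, we have $n_1\neq n_2$. The groups $K_1$ and $K_2$ share a composition factor of order greater than $2$. By Lemmas~\ref{LPrimFull} and~\ref{LPrimSemi}, such a factor of a full or semifull primitive group of degree $m$ prime to $p$ is either $\A_m$ with $m\geq5$, or one of
\begin{gather*}
\Z_3\ \ (m=3,4,9),\qquad\Z_5\ \ (m=5),\qquad\A_5\ \ (m=6),\\
\SL_3(2)\ \ (m=8),\qquad\A_6\ \ (m=10),\qquad\M_{12}\ \ (m=12).
\end{gather*}
So $\{n_1,n_2\}$ is $\{3,9\}$ or $\{6,10\}$. In neither case is there an odd prime dividing $n_1+n_2$ but not $n_1$. This proves Claim~2.

\medskip\noindent
\emph{Claim 3. Up to interchanging the orbits, $\bar X=\Y$, and $p\neq3$.}

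\smallskip
By Claim~2, $\dim C(\bar D)^{\bar X}\leq2$. If both $K_i$ were semifull, their odd invariants would generate a $4$-dimensional algebra. So we may assume that $K_1$ is full. By Lemma~\ref{LGroup}(i), $\bar Q/[\bar Q,\bar Q]$ is a non-trivial $2$-group. By Lemma~\ref{LOccur}, each linear character $\lambda$ of $\bar Q$ gives a non-zero $\bar X$-invariant: the product of a $\lambda$-semi-invariant of $K_1$ and a $\lambda^{-1}$-semi-invariant of $K_2$. These invariants are linearly independent, and an odd invariant of $K_2$ would double their number. So $K_2$ is full and $[\bar Q:[\bar Q,\bar Q]]=2$.

Inspecting $\cF$, we get $\bar Q\cong\s_m$ with $m\geq3$. Each $K_i$ is $\s_m$, or $\s_4$ with $m=3$, or $\PGL_2(5)$ with $m=5$. In all cases the sign character of $\bar Q$ inflates to $\sgn$ on $K_i$. So $\om_{\bar D}$ is invariant, and it must be odd by Claim~2. Hence the degrees of $K_1$ and $K_2$ have different parities. This leaves $\{K_1,K_2\}=\{\s_4,\s_3\}$ and $\{\s_5,\PGL_2(5)\}$. In the second case $|\bar X|=120<2^8=\dim\cA(\bar X,\bar D)$, which is impossible. In the first case $\bar X=\Y$, and $p\neq3$ since the orbit lengths are prime to $p$. This proves Claim~3.

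\medskip
Thus $X\leq W=\Y(T_1,T_2)$ and $W=X(B^{(1)}\times B^{(2)})$. By Claim~1, $X$ contains $B_0^{(1)}\times B_0^{(2)}$, so $X\unlhd W$ and $W/X$ is an abelian $2$-group. Now (i) follows from Lemmas~\ref{LExotic} and~\ref{LIndex}(ii).
\end{proof}

\subsection{Semifull subgroups of the alternating group}

\begin{Lemma}\label{LAlt}
Let $X\leq\A_n$ be semifull on $D^\flat$, with $r\leq3$ and all $n_i\geq2$. Then $\dim D^\flat$ is odd, and one of the following holds:
\begin{enumerate}[\rm(i)]
\item $X=(T_1\times\dots\times T_r)\cap\A_n$;
\item $r=1$, and $X$ is $\AGL_3(2)$, $\X_8$, or $\M_{12}$ with $p\neq3$;
\item $r=2$, $p\neq3$ and $X=\Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
As $\om$ is invariant, it is odd, and $C(D^\flat)^X=\F+\F\om$. For $r=1$ we use Theorem~\ref{TTrans}(i), and for $r=2$ we use Proposition~\ref{PTwoOrbits}. Every non-trivial tower contains an odd permutation. So the groups $T\wr K$, $T_1\times(T_2\wr K)$ and $\Y(T_1,T_2)$ can lie in $\A_n$ only if the towers involved are trivial. The members of $\cE$ which have degree prime to $p$ and consist of even permutations are those in (ii).

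Let $r=3$. For $i\neq j$, the group $X$ has no non-scalar invariant in $C(D_i\perp D_j)$, so it is full on $D_i\perp D_j$ by Lemma~\ref{LSummand}(ii). By Lemma~\ref{LProduct}, the $X_i$ are towers and $X$ projects onto each $X_i\times X_j$. By Lemma~\ref{LGroup}(iv), $X$ contains the derived subgroup of $W=X_1\times X_2\times X_3$. By Lemma~\ref{LIndex}(ii), $[W:X]=2$, so $X=W\cap\A_n$.
\end{proof}

\section{Proof of Theorem \ref{TB}}

Let $\Om=\{1,\dots,n\}$ and $D=D(\Om)$. By Lemma~\ref{LTranslate}, it suffices to prove the following for imprimitive $X\leq\s_n$:
\begin{itemize}
\item $X$ is full if and only if $X\in\Ful_n$;
\item $X$ is semifull if and only if $X\in\Sem_n$;
\item for $d_n$ even, $X$ is chiral if and only if it is as in Theorem~\ref{TB}(iii), and it is then unbalanced exactly for the last row of Table~II.
\end{itemize}

\smallskip
(a) We first check that the listed groups have these properties. By \eqref{EOrbits} and Lemma~\ref{LTowerFull}, the groups in $\Ful_n$ are full. The groups in $\Sem_n$ are semifull. For (S1) this is Lemma~\ref{LIndex}(i). For (S2) and (S3) it follows from Lemmas~\ref{LPrimSemi}, \ref{LTowerFull} and~\ref{LTensor}. For (S4) it is Lemma~\ref{LExotic}, and for (S5) it follows from Lemmas~\ref{LProduct} and~\ref{LFixed}.

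Let $d_n$ be even. The groups in (iii)(a) are chiral and balanced by Lemma~\ref{LSimple}. In (iii)(b), each $X_i$ is a semifull subgroup of $\A_{n_i}$, so the argument of Lemma~\ref{LBoth} applies to $D=D(\Om_1)\perp D(\Om_2)$, where $|\Om_i|=n_i$. The first three rows of Table~II are covered by Lemmas~\ref{LFixed}, \ref{LExotic} and~\ref{LPrimSemi}. In the last row $D=D(\Om_1)$ with $|\Om_1|=9$, and Theorem~\ref{TA}(i) applies.

\smallskip
(b) Conversely, let $X$ be admissible. If $X$ is transitive, we are done by Proposition~\ref{PTrans}(i) and Theorem~\ref{TTrans}. So let $X$ have $r\geq2$ orbits $\Om_i$, of lengths $n_1\geq\dots\geq n_r$.

As $d_n\geq3$, Lemma~\ref{LSummand}(iii) shows that $X$ fixes no non-zero isotropic vector of $D$. If $p\mid n_i$, the image of $\sum_{j\in\Om_i}e_j$ would be such a vector. So all $n_i$ are prime to $p$, and \eqref{EOrbits} gives $D=D^\flat\perp I$. For the same reason, $\dim I\leq1$.

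\smallskip
(c) Suppose that $I=0$, that is, $p\mid n$ and $r=2$. If $n_2\geq2$, we apply Proposition~\ref{PTwoOrbits}. Its case (i) gives the groups (F2), (S1), (S3), (S4) and, for $d_n$ even, those of (iii)(a). Its case (ii) gives (iii)(b), by Lemma~\ref{LAlt} applied to each $X_i$.

If $n_2=1$, then $D=D(\Om_1)$ and $X$ is a transitive admissible group of degree $n-1$. By Proposition~\ref{PTrans}(i) and Theorem~\ref{TTrans}, we again get (F2), (S1), (S3) or (iii)(a), unless $X$ is chiral and primitive on $\Om_1$. In that case $n$ is even, and $X$ is $\A_{n-1}$ or occurs in Theorem~\ref{TA}(i). Since $p\mid n$, the groups from Theorem~\ref{TA}(i) are $\Z_5\rtimes\Z_2$ with $(n,p)=(6,3)$, and $\M_9$, $\ASL_2(3)$, $\PSL_2(8)$, $\PGaL_2(8)$ with $(n,p)=(10,5)$. The groups $\A_{n-1}$, $\Z_5\rtimes\Z_2$, $\M_9$ and $\ASL_2(3)$ are the even parts of $\s_{n-1}$, $\AGL_1(5)$, $\AGaL_1(9)$ and $\AGL_2(3)$, so they fall under (iii)(a). The remaining two form the last row of Table~II.

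\smallskip
(d) Finally, suppose that $\dim I=1$. Then $r=2$ if $p\nmid n$, and $r=3$ if $p\mid n$. By Lemmas~\ref{LFixed} and~\ref{LProduct}, $X$ is not full, and it is semifull only if it is as in (S5).

Let $X$ be chiral. By Lemma~\ref{LFixed}, $X\leq\A_n$ is semifull on $D^\flat$. We discard the fixed points and apply Lemma~\ref{LAlt}. Its case (i) gives (iii)(a), with $W$ as in (S5). If $p\nmid n$, its cases (ii) and (iii) give the first three rows of Table~II. If $p\mid n$, case (ii) has two fixed points and gives (iii)(b) with $X_2=\s_2\cap\A_2$. Case (iii) would then force $n=8$, which is not divisible by $p$. This completes the proof. \qed

\end{document}
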